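# Constraining anomalous $HZ\gamma$ couplings beyond the reach of $\gamma$-proton collisions at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous $HZ\gamma$ vertex is studied with the dimension six operators used in the analysis of $pp\to p\gamma p\to pHX$. We construct a combination of the neutron and electron electric dipole moments from which the CP-odd $WW\gamma$ coupling drops out. If there is no anomalous $H\gamma\gamma$ vertex, as in that analysis, existing data restrict the CP-odd coupling to $|\alpha_2|<0.016~\mathrm{TeV}^{-1}$ at 95% C.L. for a new physics scale of 1 TeV. This is 20 times below the photoproduction projection for $3000~\mathrm{fb}^{-1}$ and four times below the current limit from $H\to Z\gamma$. The CP-odd fraction of that decay is then less than 8%. For an arbitrary $H\gamma\gamma$ vertex, one direction in coupling space escapes all one-loop dipole moments. We show that quark chromoelectric moments close it at double-logarithmic order.

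## I. INTRODUCTION

The standard model (SM) does not contain enough CP violation to account for the baryon asymmetry. If the required new physics (NP) is heavy, its leading effects on the Higgs boson are described by dimension six operators. The $HZ\gamma$ vertex is a good place to look for them, since the SM generates it only through loops.

Taheri Monfared, Fayazbakhsh and Mohammadi Najafabadi [1], following Ref. [2], studied the CP-even and CP-odd couplings $\alpha_1$ and $\alpha_2$ of this vertex in Higgs photoproduction. With detector effects and $3000~\mathrm{fb}^{-1}$, their best expected 95% confidence level (C.L.) limits are $0.333~\mathrm{TeV}^{-1}$ at $\sqrt s=14$ TeV and $0.104~\mathrm{TeV}^{-1}$ at 100 TeV.

The decay $H\to Z\gamma$ has since overtaken these projections. Its signal strength is $\mu=1.3^{+0.6}_{-0.5}$ at ATLAS [3] and $1.10^{+0.52}_{-0.61}$ at CMS [4]. The bound extracted in Ref. [5] corresponds to $|\alpha_2|<0.071~\mathrm{TeV}^{-1}$ at $\alpha_1=0$. The ATLAS combination of CP-odd observables [6] leaves a wider interval. A rate fixes only a ring in the $\alpha_1$–$\alpha_2$ plane, so it cannot tell whether the decay is CP-even or CP-odd. Angular observables [7] and lepton colliders [8] have been proposed to resolve this ring.

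Electric dipole moments (EDMs) are very restrictive when one operator is present at a time [9–12], but cancellations weaken them. Dwivedi et al. [11] found very large allowed coefficients with three operators. Cirigliano et al. [12], whose work is closest to ours, computed the one-loop matching. They observed that, up to subleading effects, only two combinations of the electroweak operators enter, which leaves a free direction.

In this paper, we take that matching and the anomalous dimensions of Ref. [13] as inputs, and add two results. The first is a sum rule that bounds $\alpha_2$ whatever cancellation occurs in the electron EDM. The second is the leading chromoelectric moment along the free direction, which turns out not to vanish.

Sec. II defines the couplings, and Sec. III derives the dipole moments. The limits and the comparison with earlier work are given in Sec. IV, and Sec. V concludes.

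## II. THE EFFECTIVE LAGRANGIAN AND ANOMALOUS COUPLINGS

The CP-odd part of the Lagrangian, renormalized at the NP scale $\Lambda$, is

$$
\mathcal L=C_B\,\Phi^\dagger\Phi\,\tilde B_{\mu\nu}B^{\mu\nu}+C_W\,\Phi^\dagger\Phi\,\tilde W^i_{\mu\nu}W^{i\mu\nu}+C_{WB}\,\Phi^\dagger\sigma^i\Phi\,\tilde W^i_{\mu\nu}B^{\mu\nu}. \tag{II.1}
$$

This is equivalent to the CP-odd set of Ref. [1], whose third operator is $(D_\mu\Phi)^\dagger\tilde B^{\mu\nu}D_\nu\Phi$. Since $\partial_\mu\tilde B^{\mu\nu}=0$, integration by parts turns that operator into $-\frac12\Phi^\dagger\tilde B^{\mu\nu}[D_\mu,D_\nu]\Phi$, a combination of the first and third terms above. As in Ref. [1], no other CP-odd dimension six operator is present at $\Lambda$. As in Ref. [12], the QCD $\theta$ term is removed by the Peccei–Quinn mechanism.

Let $s,c,t$ be the sine, cosine and tangent of $\theta_W$. Substituting $W^3=cZ+sA$, $B=cA-sZ$ and $\Phi^\dagger\Phi=-\Phi^\dagger\sigma^3\Phi=(v+H)^2/2$ gives

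$$
\mathcal L\supset\frac{\alpha_2}{2}H\tilde Z_{\mu\nu}A^{\mu\nu}+\frac{\alpha_\gamma}{4}H\tilde A_{\mu\nu}A^{\mu\nu}, \tag{II.2}
$$

with

$$
\begin{aligned}
\alpha_2&=2v\,[\,2sc\,(C_W-C_B)-(c^2-s^2)C_{WB}],\\
\alpha_\gamma&=4v\,[\,c^2C_B+s^2C_W-sc\,C_{WB}].
\end{aligned}\tag{II.3}
$$

The third independent parameter, $\alpha_W=vC_{WB}/t$, measures the CP-odd $WW\gamma$ vertex. The inverse relations are

$$
4vC_B=\alpha_\gamma-t\alpha_2+2t^2\alpha_W,\qquad 4vC_W=\alpha_\gamma+\alpha_2/t+2\alpha_W. \tag{II.4}
$$

Ref. [1] uses the SM value of $Br(H\to\gamma\gamma)$ and keeps only $Z$ exchange in $\gamma q\to Hq$. Its setting is therefore $\alpha_\gamma=0$, with $\alpha_W$ unrestricted. We keep all three parameters in the derivation.

For a real photon of momentum $q$ and a $Z$ boson of momentum $k$, the vertex of Ref. [1] is $\alpha_1(q\cdot k\,g^{\mu\nu}-q^\mu k^\nu)+\alpha_2\varepsilon^{\mu\nu\rho\sigma}q_\rho k_\sigma$. SM loops add a constant $G$ to $\alpha_1$ on shell. The polarization sum is $2[(G+\alpha_1)^2+\alpha_2^2](q\cdot k)^2$, so

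$$
\Gamma(H\to Z\gamma)=\frac{m_H^3}{32\pi}\Big(1-\frac{m_Z^2}{m_H^2}\Big)^3\big[(G+\alpha_1)^2+\alpha_2^2\big]. \tag{II.5}
$$

The SM width of 6.3 keV gives $G=-0.056~\mathrm{TeV}^{-1}$, with the sign convention of Ref. [1]. The value $-0.041~\mathrm{TeV}^{-1}$ quoted there belongs to a prefactor $1/16\pi$, which does not match this vertex. Eq. (II.5) agrees with Ref. [5], whose form factor $h_3$ satisfies $\alpha_2=gh_3/m_Z^2$.

## III. INDUCED DIPOLE MOMENTS

For a light fermion of charge $Q$, weak isospin $T$ and EDM $d_f$, define $D_f=16\pi^2v\,d_f/(e\,m_f)$. We start from the one-loop result in Eq. (5) of the supplemental material of Ref. [12]. In the normalization (II.1), and up to a sign common to all fermions, it reads

$$
\begin{aligned}
D_f=-v\Big\{&L_\gamma\Big[(T-2Q)(2C_B-tC_{WB})+T\Big(\frac{3C_{WB}}{t}-2C_W\Big)\Big]\\
&-2\ell_Z(T-2s^2Q)\Big[C_B-C_W+\frac{1-t^2}{2t}C_{WB}\Big]+\frac{2T\ell_W}{t}C_{WB}\Big\},
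\end{aligned}\tag{III.1}
$$

where

$$
L_\gamma=\lambda+\frac32,\qquad \lambda=\ln\frac{\Lambda^2}{m_H^2},\qquad 
\ell_Z=\frac{m_Z^2}{m_H^2-m_Z^2}\ln\frac{m_H^2}{m_Z^2},\qquad \ell_W=\ln\frac{m_H^2}{m_W^2}.
$$

By Eq. (II.4),

$$
2C_B-tC_{WB}=\frac{\alpha_\gamma-t\alpha_2}{2v},\qquad 
\frac{3C_{WB}}t-2C_W=\frac{4\alpha_W-\alpha_\gamma-\alpha_2/t}{2v},
$$

and the square bracket in the second line of Eq. (III.1) equals $-\alpha_2/(4vsc)$. With $L_Z=L_\gamma-\ell_Z$, $L_W=L_\gamma+\ell_W$ and $\epsilon=(1-4s^2)/(4sc)$, we obtain

$$
D_f=Q\,L_\gamma\,\alpha_\gamma+\big[\,t(2T-Q)+2T\epsilon\,\big]L_Z\,\alpha_2-2T\,L_W\,\alpha_W. \tag{III.2}
$$

The three terms are the $H\gamma$, $HZ$ and $W$ loops. As required, $L_Z$ is symmetric in $m_H$ and $m_Z$, and $L_W$ does not depend on $m_H$.

The combination $2T-Q$ equals $1/3$ for the $u$ quark and $-2/3$ for the $d$ and $s$ quarks, but vanishes for the electron. Hence

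$$
D_e=-L_\gamma\alpha_\gamma-\epsilon L_Z\alpha_2+L_W\alpha_W. \tag{III.3}
$$

Since $\epsilon\simeq0.045$, a coupling $\alpha_W\simeq0.03\,\alpha_2$ is enough to hide $\alpha_2$ from the electron. It cannot hide it from the quarks at the same time.

The quark moments must be evolved to 2 GeV. A contribution to $d_q/m_q$ generated at $m_H$ is multiplied by the running factors of the mass and of the tensor current [14],

$$
\eta=\prod_{n_f=4,5}\Big(\frac{\alpha_s^{\rm high}}{\alpha_s^{\rm low}}\Big)^{\frac{16}{33-2n_f}}\,
\frac{1+\kappa_{n_f}\alpha_s^{\rm high}/\pi}{1+\kappa_{n_f}\alpha_s^{\rm low}/\pi}=0.513\times0.905\simeq0.46. \tag{III.4}
$$

Here $\kappa_4=1.74$ and $\kappa_5=1.95$ are the next-to-leading coefficients, and $\alpha_s=0.1126,\ 0.2245,\ 0.301$ at $m_H$, $m_b$ and 2 GeV.

The logarithm $\lambda$ builds up at scales above $m_H$. The part generated at $x=\ln(\mu_R^2/m_H^2)$, with $\mu_R$ the renormalization scale, receives a further leading-order factor $(1+bx)^{-16/21}$, where $b=7\alpha_s(m_H)/4\pi$. For quarks, each $L_V$ ($V=\gamma,Z,W$) in Eq. (III.2) is therefore replaced by $\eta\bar L_V$, with

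$$
\bar L_V=L_V-\Delta,\qquad \Delta=\lambda-\frac{21}{5b}\big[(1+b\lambda)^{5/21}-1\big]. \tag{III.5}
$$

We now eliminate $\alpha_W$ by means of Eq. (III.3). Put $\rho=\bar L_W/L_W$ and $\delta_V=\Delta(L_W-L_V)/L_W$, so that $\rho L_V=\bar L_V+\delta_V$. Then

$$
\frac{D_q}{\eta}=(2T-Q)\big(t\bar L_Z\alpha_2-\bar L_\gamma\alpha_\gamma\big)-2T\big(\rho D_e+\delta_\gamma\alpha_\gamma+\epsilon\,\delta_Z\alpha_2\big). \tag{III.6}
$$

No chromoelectric or three-gluon operator arises at one loop, so the neutron EDM is $d_n=\sum_qg_T^qd_q$. At 2 GeV, the lattice tensor charges of the neutron [15] and the quark masses [16] are

$$
g_T^{u,d,s}=-0.204(15),\ \ 0.784(30),\ \ -0.0027(16),\qquad m_{u,d,s}=2.16,\ \ 4.70,\ \ 93.5~\mathrm{MeV}.
$$

They enter through two sums,

$$
M=-\sum_q(2T-Q)\,g_T^qm_q=2.44(14)~\mathrm{MeV},\qquad r=-\frac1M\sum_q2T\,g_T^qm_q=1.59. \tag{III.7}
$$

Define $D_n=16\pi^2v\,d_n/(e\eta M)$. Multiplying Eq. (III.6) by $g_T^qm_q$ and summing over flavors gives the sum rule

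$$
\boxed{\,a_Z\,\alpha_2-a_\gamma\,\alpha_\gamma=r\rho D_e-D_n\,} \tag{III.8}
$$

with $a_Z=t\bar L_Z-r\epsilon\delta_Z$ and $a_\gamma=\bar L_\gamma+r\delta_\gamma$. It holds for every value of $\alpha_W$ and of the CP-even couplings.

The conditions $d_e=d_n=0$ leave one line in coupling space. At $\Lambda=1$ TeV it has $\alpha_\gamma/\alpha_2=0.47$ and $\alpha_W/\alpha_2=0.44$. As a check, the free direction of Ref. [12] is $C_B:C_W:C_{WB}=0.17t^2:0.86:0.48t$, and Eq. (II.3) gives the same two ratios for it. At leading logarithmic order, Eq. (III.1) shows that all photon dipoles vanish on the line

$$
C_B=\frac t2\,C_{WB},\qquad C_W=\frac{3}{2t}\,C_{WB},\qquad C_{WB}=\frac{\alpha_2}{4vc^2}. \tag{III.9}
$$

The weak dipoles do not vanish there, and they mix into the gluon dipole. The analogous mixing of the photon dipole was used for heavy quarks in Ref. [17]. Let $C_{qW}$, $C_{qB}$ and $C_{qG}$ be the imaginary parts of the Warsaw basis dipole coefficients. With $y_q=\sqrt2m_q/v$ and $Y=2Q-T$, the off-diagonal terms of their evolution are [13]

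$$
\begin{aligned}
16\pi^2\,dC_{qW}/d\ln\mu_R&=-y_q\,(gC_W-2TYg'C_{WB}),\\
16\pi^2\,dC_{qB}/d\ln\mu_R&=-y_q\,(2Yg'C_B-3TgC_{WB}),\\
16\pi^2\,dC_{qG}/d\ln\mu_R&=g_s\,(6gC_{qW}+4Yg'C_{qB}).
\end{aligned}\tag{III.10}
$$

The photon combination $\sqrt2v\,(cC_{qB}+2TsC_{qW})$ reproduces the logarithm in Eq. (III.1), which checks the conventions. The other operators that mix into $C_{qG}$ are gluonic or four-quark operators, and Eq. (II.1) does not generate them at one loop. Thus Eq. (III.10) gives the complete double logarithm.

Integrating twice from $\Lambda$ to $m_H$, we find the chromoelectric moment $\tilde d_q=\sqrt2vC_{qG}/g_s$. Up to a common sign,

$$
\tilde d_q=\eta_G\,\frac{m_q\lambda^2}{4(16\pi^2)^2}K_q,\qquad K_q=6g^2C_W+8Y^2g'^2C_B-24\,TYgg'C_{WB}. \tag{III.11}
$$

The factor $\eta_G\simeq0.57\times0.9\simeq0.5$ converts $m_q$ from 2 GeV to $m_H$ and evolves $\tilde d_q$ down to 1 GeV. On the line (III.9),

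$$
\begin{aligned}
K_u&=g^2C_{WB}\Big(\frac9t-10t+\frac{25}9t^3\Big)=11.40\,g^2C_{WB},\\
K_d&=g^2C_{WB}\Big(\frac9t-2t+\frac19t^3\Big)=15.34\,g^2C_{WB}.
\end{aligned}\tag{III.12}
$$

Since $K_d/K_u>1$ and $m_d>m_u$, the isovector moment $\tilde d_d-\tilde d_u$ vanishes on this line only at $\alpha_2=0$. The linear map from $(C_B,C_W,C_{WB})$ to $(d_e,d_n,\tilde d_d-\tilde d_u)$, with each entry taken at its leading logarithm, is therefore invertible. The Lagrangian (II.1) has no direction invisible to all three moments.

## IV. SENSITIVITY TO THE ANOMALOUS COUPLINGS

We use $v=246.2$ GeV, $m_H=125$ GeV, $m_Z=91.19$ GeV, $m_W=80.37$ GeV, $s^2=0.231$ and $g^2=0.426$, so that $\ell_Z=0.718$ and $\ell_W=0.883$. All numbers below follow from the displayed formulas, without simulation.

The measurements are $d_n=(0.0\pm1.1\pm0.2)\times10^{-26}\,e\,$cm [18] and $|d_e|<4.1\times10^{-30}\,e\,$cm at 90% C.L. [19]. With $1~\mathrm{TeV}^{-1}=1.973\times10^{-17}$ cm, they give

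$$
D_n=0\pm\sigma_n,\qquad \sigma_n=0.0197~\mathrm{TeV}^{-1},\qquad |D_e|<1.6\times10^{-5}~\mathrm{TeV}^{-1}. \tag{IV.1}
$$

The electron term in the sum rule is negligible.

We assign a normalization uncertainty $\delta=15\%$ to $D_n$. It includes the 6% error of $M$ and an estimate of omitted higher orders. These are the electroweak running, of typical relative size $3y_t^2\lambda/16\pi^2\simeq7\%$ at 1 TeV, and the chromoelectric contribution of a few percent.

Let $X=a_Z\alpha_2-a_\gamma\alpha_\gamma$. Profiling over the normalization gives

$$
\chi^2=\min_\theta\Big[\frac{(1+\theta)^2X^2}{\sigma_n^2}+\frac{\theta^2}{\delta^2}\Big]=\frac{X^2}{\sigma_n^2+\delta^2X^2}. \tag{IV.2}
$$

The condition $\chi^2<3.84$ yields $|X|<0.0403~\mathrm{TeV}^{-1}$. Doubling $\delta$ would weaken this by less than 20%. The resulting limits are listed in Table I.

| $\Lambda$ [TeV] | $L_\gamma$ | $\Delta$ | $a_Z$ | $a_\gamma/a_Z$ | Limit [TeV$^{-1}$] |
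|---|---|---|---|---|---|
| 0.5 | 4.27 | 0.17 | 1.85 | 2.24 | 0.022 |
| 1 | 5.66 | 0.36 | 2.51 | 2.15 | 0.016 |
| 3 | 7.86 | 0.79 | 3.47 | 2.07 | 0.012 |
| 10 | 10.26 | 1.40 | 4.45 | 2.03 | 0.009 |

*TABLE I. The 95% C.L. upper limits on $|\alpha_2-(a_\gamma/a_Z)\alpha_\gamma|$ for arbitrary $\alpha_W$.*

The constant $3/2$ in $L_\gamma$ is scheme dependent. Removing it amounts to roughly halving $\Lambda$, so the first two rows show its effect.

In the setting of Ref. [1], $\alpha_\gamma=0$, and for $\Lambda\ge1$ TeV we obtain

$$
\boxed{\,|\alpha_2|<0.016~\mathrm{TeV}^{-1}\quad(95\%~\text{C.L.})\,} \tag{IV.3}
$$

By Eq. (II.5), the CP-odd contribution to $Br(H\to Z\gamma)$ is then below $1.3\times10^{-4}$.

We next combine this with the decay rate, assuming SM Higgs production and total width. A weighted mean of Refs. [3,4], with symmetrized and uncorrelated errors, is $\mu=1.20\pm0.39$. On its own, it allows $|\alpha_2|<0.078~\mathrm{TeV}^{-1}$ and $-0.022<\alpha_1<0.134~\mathrm{TeV}^{-1}$.

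Let $f=\alpha_2^2/[(G+\alpha_1)^2+\alpha_2^2]$ be the CP-odd fraction of the decay, so that $\alpha_2^2=f\mu G^2$. Approximating Eq. (IV.3) by a Gaussian of width $0.0082~\mathrm{TeV}^{-1}$, we have

$$
\chi^2=\frac{(\mu-1.20)^2}{0.39^2}+47f\mu. \tag{IV.4}
$$

With $z=47f$, the minimum over $\mu\geq0$ is $1.20z-0.038z^2$ for $z<15.8$, and 9.5 for larger $z$. Hence

$$
f<0.08\quad(95\%~\text{C.L.}), \tag{IV.5}
$$

and a purely CP-odd decay is disfavored at about three standard deviations.

At fixed $\alpha_1$, Eq. (IV.4) increases with $\alpha_2^2$, because $47>2(1.20)/0.39^2$. The profile in $\alpha_1$ is therefore attained at $\alpha_2=0$, and $0.44<\mu<1.96$ gives

$$
\alpha_1\in[-0.022,\ 0.019]\ \cup\ [0.093,\ 0.134]~\mathrm{TeV}^{-1}. \tag{IV.6}
$$

This removes almost half of the range allowed by the rate.

Table II compares Eq. (IV.3) with the other determinations.

| Method | Status | Limit [TeV$^{-1}$] |
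|---|---|---|
| $\gamma p$, 14 TeV, $3000~\mathrm{fb}^{-1}$ [1] | projection | 0.333 |
| $\gamma p$, 100 TeV, $3000~\mathrm{fb}^{-1}$ [1] | projection | 0.104 |
| $H\to Z\gamma$ rate [3,4], $\alpha_1$ free | data | 0.078 |
| $H\to Z\gamma$ rate, $\alpha_1=0$ [5] | data | 0.071 |
| Exactly measured SM rate, $\alpha_1$ free | ideal case | 0.056 |
| This work, $\alpha_1$ and $\alpha_W$ free | data | **0.016** |

*TABLE II. Upper limits on $|\alpha_2|$ for $\alpha_\gamma=0$. The $\gamma p$ rows include detector effects, and the last row is for $\Lambda=1$ TeV.*

One idealized 100 TeV entry of Ref. [1] reaches $0.0136~\mathrm{TeV}^{-1}$, but it becomes $0.145~\mathrm{TeV}^{-1}$ once those authors include efficiencies and pile-up.

Better background rejection would not close the gap in their 14 TeV counting analysis. Their three channels have backgrounds of 2.5, 0.5 and 14.4 fb, and limits of 0.476, 0.333 and $0.640~\mathrm{TeV}^{-1}$. Reading each limit as $1.96\sqrt{N_{\rm Bkg}}$ signal events gives a total yield of about $2400\,(\alpha_2\,\mathrm{TeV})^2$. At the bound (IV.3), this is 0.6 events.

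Stronger EDM limits of the kind found in Refs. [9–12] hold on smaller parameter spaces. For example, imposing $\alpha_W=0$ as well as $\alpha_\gamma=0$ in Eq. (III.3) gives $|\alpha_2|\lesssim10^{-4}~\mathrm{TeV}^{-1}$. However, a coefficient $|C_{WB}|\le0.006~\mathrm{TeV}^{-2}$ can cancel that constraint anywhere in the range allowed by the LHC. Eq. (IV.3) is unaffected by such a cancellation.

Finally, we relax the condition $\alpha_\gamma=0$. Suppose that the diphoton amplitude has its SM modulus, $0.031~\mathrm{TeV}^{-1}$ in the normalization (II.2), and a CP phase $\phi$. At $\Lambda=1$ TeV, Table I gives

$$
|\alpha_2|<(0.016+0.067\,|\sin\phi|)~\mathrm{TeV}^{-1}. \tag{IV.7}
$$

Even with a 15% allowance on the second coefficient, this improves on the rate limit for $|\sin\phi|<0.8$.

For unrestricted $\alpha_\gamma$, the conditions on $d_e$ and $d_n$ confine the couplings to the neighborhood of the line (III.9). There, Eqs. (III.11) and (III.12) predict

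$$
|\tilde d_d-\tilde d_u|\simeq4.6\times10^{-26}~\mathrm{cm}\ \Big(\frac{\lambda}{4.16}\Big)^2\frac{|\alpha_2|}{\mathrm{TeV}^{-1}}. \tag{IV.8}
$$

Single-logarithmic two-loop terms are not included, and could change this coefficient by a factor of order two at 1 TeV. The nominal mercury limit of $5.7\times10^{-27}$ cm [20] corresponds to $|\alpha_2|\sim0.1~\mathrm{TeV}^{-1}$ and has large nuclear uncertainties, so it brings no gain at present.

The deuteron is cleaner, with $d_D-d_n-d_p=-(5^{+11}_{-3})\,e\,(\tilde d_u-\tilde d_d)$ [21]. Take null results at $10^{-27}\,e\,$cm for $d_n$, $d_p$ and $d_D$, which is the benchmark of Ref. [12]. Adding the three errors in quadrature gives the estimate

$$
|\alpha_2|\lesssim0.008~\mathrm{TeV}^{-1} \tag{IV.9}
$$

at $\Lambda=1$ TeV, with all three coefficients of Eq. (II.1) free. At the low end of the hadronic range it becomes $0.02~\mathrm{TeV}^{-1}$. In the one-loop treatment, these measurements leave the line essentially unconstrained.

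## V. CONCLUDING REMARKS

We have derived a sum rule for the CP-odd $HZ\gamma$ and $H\gamma\gamma$ couplings that is independent of the $WW\gamma$ coupling. For the operators and assumptions of Ref. [1], it gives $|\alpha_2|<0.016~\mathrm{TeV}^{-1}$ from existing data. This improves the 14 TeV photoproduction projection by a factor of 20 and the current decay limit by a factor of four. It also requires $H\to Z\gamma$ to be at least 92% CP-even. In addition, we have shown that the direction left free by one-loop EDMs carries a nonzero isovector chromoelectric moment.

These results have three limitations:

- The bound is indirect. Additional CP-odd fermionic or gluonic operators could evade it, so collider measurements, including those at future lepton machines [8], remain independent tests.
- If the diphoton amplitude is almost purely CP-odd, present data give no improvement, and Eq. (IV.9) is only a projection.
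- For $\alpha_1$ we exclude the central part of the allowed range, but we neither tighten its outer limits nor resolve the sign of $G+\alpha_1$.
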